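\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exap}[thm]{Example}
\numberwithin{equation}{section}

\newcommand\bP{{\mathbb P}}
\newcommand\Ps{{\mathbb P}_{\rm sub}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bC{{\mathbb C}}
\newcommand\cP{{\mathcal P}}
\newcommand\cO{{\mathcal O}}
\newcommand\Eff{{\rm Pseff}}
\newcommand\rk{\operatorname{rank}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\Rad{\operatorname{Rad}}

\title{The cones of effective cycles on fiber bundles with reductive structure group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Cones of effective cycles of intermediate dimension have been computed for few varieties. A basic example is due to Fulger \cite{Ful}: if $E$ is a vector bundle on a smooth complex projective curve, then all the pseudoeffective cones of $\bP(E)$ can be read from the Harder--Narasimhan polygon of $E$. Here we replace projective space by an arbitrary projective variety with an action of a reductive group, in any characteristic. We also allow a base of any dimension, under a hypothesis that always holds on curves and that is necessary in the case of complex projective bundles. A further application decides which extremal rays contain effective classes.

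We work over an algebraically closed field $\Bbbk$. For a projective variety $X$, let $N_k(X)$ be the space of real $k$-cycles modulo those having degree zero against all polynomials in Chern classes. Let $\Eff_k(X)\subset N_k(X)$ be the closed cone spanned by the subvarieties. When $X$ is smooth, upper indices denote codimension. We write $\langle A\rangle$ for the \emph{closed} convex cone spanned by a set $A$.

Fix a connected reductive group $G$, a Borel subgroup $B$ and a maximal torus $T\subset B$. The positive roots are those of $B$. Let $F$ be a projective $G$-variety with a linearized ample line bundle; such a bundle exists whenever $F$ is normal. Given a principal $G$-bundle $\cP$ on a smooth projective variety $S$, we study
$$\pi:X:=\cP\times^GF\to S.$$

Suppose first that $S=C$ is a curve and that $G$ is semisimple, with fundamental weights $\omega_i$. The bundle $\cP$ has a Harder--Narasimhan reduction to a parabolic subgroup $Q\supset B$ (see \cite{Beh}). The average of $\omega_i$ over the Weyl group of $Q$ is a rational character of $Q$. Let $h_i\geq0$ be the degree of the associated $\bQ$-line bundle. In positive characteristic we compute $h_i$ on a sufficiently high Frobenius cover and divide by the degree of the cover. The $h_i$ all vanish exactly when $\cP$ is strongly semistable, which in characteristic zero means semistable. For the ${\rm PGL}_n$-bundle of a vector bundle, $h_i$ is the height of the Harder--Narasimhan polygon above its chord at the abscissa $i$.

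Let $G_i\supset B$ be the minimal parabolic subgroup of the $i$-th simple root. For a $B$-stable subvariety $Z$ of a $G$-variety, let $\partial_iZ$ be the pushforward of the cycle $[G_i\times^BZ]$ by the action map. It is an effective cycle of dimension $\dim Z+1$, and it vanishes exactly when $Z$ is $G_i$-stable. Let $f$ be the class of a fiber over $C$. For $a\in N_{k-1}(F)$ and $b\in N_k(F)$, put
$$(a,b):=[C]\times a+[pt]\times b\in N_k(C\times F).$$

\begin{thm}\label{t:curve}
With this setup, assume that $F$ is smooth. There is a natural isomorphism of graded rings $N^*(C\times F)\simeq N^*(X)$ under which, for every $k$,
\begin{equation}\label{e:curve}
\Eff_k(X)=\Big\langle\,[Z]-\sum_ih_i\,f\cdot[\partial_iZ]\ :\ Z\subset C\times F\mbox{ is $B$-stable},\ \dim Z=k\,\Big\rangle.
\end{equation}
If moreover
\begin{equation}\label{e:kun}
\mbox{every class in $N_k(C\times F)$ has the form $(a,b)$,}
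\end{equation}
then
\begin{equation}\label{e:curve2}
\Eff_k(X)=\Big\langle\,(0,[Y]),\ \Big([Z],-\sum_ih_i[\partial_iZ]\Big)\Big\rangle,
\end{equation}
where $Y$ and $Z$ run over the $B$-stable subvarieties of $F$ of dimensions $k$ and $k-1$.
\end{thm}

\noindent By the K\"unneth formula, (\ref{e:kun}) holds if $C=\bP^1$ or if $F$ has no odd $\ell$-adic cohomology. For $G={\rm PGL}_n$ and $F=\bP^{n-1}$, the $B$-stable subvarieties form a flag and $\partial_i\bP^{k-1}=\delta_{ik}\bP^k$. Then (\ref{e:curve2}) reads $\Eff_k(X)=\langle(0,1),(1,-h_k)\rangle$, which is Fulger's theorem. In general nothing is assumed about the orbits. For instance, $F$ can be a Hilbert scheme of points of $\bP^2$ or a Fulton--MacPherson space of $\bP^n$. The cones of such a fiber need not be known, but the effect of twisting by $\cP$ is completely determined.

\begin{prop}\label{p:ss}
In Theorem \ref{t:curve}, the cone $\Eff_k(X)\subset N_k(C\times F)$ depends on $\cP$ only through the numbers $h_i$, and it increases with them. It equals $\Eff_k(C\times F)$ if $\cP$ is strongly semistable. If $G$ is almost simple and acts nontrivially on $F$, then equality for a single $k\in\{1,\ldots,\dim F\}$ implies that $\cP$ is strongly semistable.
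\end{prop}

We now return to arbitrary $S$, $G$ and $F$. Let $\widehat T$ be the character group of $T$ and let $\mu:\widehat T_\bQ\to N^1(S)_\bQ$ be a linear map.

\begin{defn}\label{d:unif}
The bundle $\cP$ is \emph{uniform of type $\mu$} if $\mu(\alpha)$ is nef for every positive root $\alpha$, and there are a finite surjection $\varphi:S_1\to S$ from a smooth variety and a reduction $\cP_Q$ of $\varphi^*\cP$ to a parabolic subgroup $Q\supset B$ such that:
\begin{enumerate}
\item[(i)] every representation of $\overline Q:=Q/\Rad Q$ induces a nef vector bundle on $S_1$;
\item[(ii)] $\mu$ vanishes on the roots of $\overline Q$, and $\varphi^*\mu(\chi)=c_1(\cP_Q\times^Q\Bbbk_\chi)$ for every character $\chi$ of $Q$.
\end{enumerate}
\end{defn}

\noindent Every bundle on a curve is uniform (Lemma \ref{l:curve}). We call $\cP$ \emph{numerically flat} if all its associated vector bundles are nef. Such a bundle is uniform of type $0$.

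Chow groups will have rational coefficients. The equivariant group $A^B_*(S\times F)$ of \cite{EG} is a module over $R:=\Sym\widehat T_\bQ$. For $p\in R$, let $p(\mu)\in N^*(S)$ be the image of $p$ under the ring map extending $\mu$. Pulling back to $\cP\times F$ and descending to $X$ defines a map
$$\theta:A^G_k(S\times F)\to A_k(X).$$

\begin{thm}\label{t:main}
Let $\cP$ be uniform of type $\mu$. There is a unique linear map $\sigma:A^B_*(S\times F)\to N_*(X)$ with $\sigma(p\cdot y)=p(\mu)\cdot\theta(y)$ for all $p\in R$ and $y\in A^G_*(S\times F)$. For every $k$,
$$\Eff_k(X)=\big\langle\,\sigma[Z]\ :\ Z\subset S\times F\mbox{ is $B$-stable},\ \dim Z=k\,\big\rangle.$$
If $\cP$ is numerically flat and $F$ is smooth, then $\theta$ induces a ring isomorphism $N^*(S\times F)\simeq N^*(X)$ that identifies all the pseudoeffective cones.
\end{thm}

For the bundle $\bP(E)$ of rank one quotients of $E$, with $\xi=c_1(\cO(1))$, the generators are explicit. Over $\bC$ the resulting formula characterizes the bundles to which it applies.

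\begin{thm}\label{t:proj}
Let $E$ be a vector bundle of rank $n\geq2$ on $S$. Let $\mu_1,\ldots,\mu_n\in N^1(S)$ have sum $c_1(E)$ and nef differences $\mu_i-\mu_{i+1}$. Put $\tau_j:=\prod_{i\leq j}(\xi-\pi^*\mu_i)$, and consider the following conditions.
\begin{enumerate}
\item[(a)] $\Eff^c(\bP(E))=\sum_{j=0}^{n-1}\tau_j\cdot\pi^*\Eff^{c-j}(S)$ for all $c$.
\item[(b)] There is a filtration $0=E_0\subset\ldots\subset E_l=E$ by subbundles such that each $V_b:=E_b/E_{b-1}$ is semistable on every smooth projective curve mapping to $S$, and $\mu_i=c_1(V_b)/\rk V_b$ whenever $\rk E_{b-1}<i\leq\rk E_b$.
\end{enumerate}
Then (b) implies (a). If $\Bbbk=\bC$, the two conditions are equivalent.
\end{thm}

The closures in these theorems are needed, as Mumford's ruled surface shows (Ex.~1.5.2, \cite{Laz}). Which extremal rays are effective depends on monodromy. Let $\Bbbk=\bC$ and $S=C$, and let $\cP_Q$ be the Harder--Narasimhan reduction. The induced $\overline Q$-bundle is semistable, so it reduces to its monodromy group in the sense of \cite{BPS}. Let $H\subset Q$ be the preimage of that group, and let $\cP_H\subset\cP_Q$ be the resulting reduction.

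\begin{thm}\label{t:eff}
In Theorem \ref{t:curve}, assume that $\Bbbk=\bC$ and that (\ref{e:kun}) holds. An extremal ray of $\Eff_k(X)$ contains a nonzero effective class if and only if it is spanned either by a subvariety of a fiber, or by $\cP_H\times^HZ$ for an $H$-invariant effective $(k-1)$-cycle $Z$ on $F$.
\end{thm}

\noindent For $\bP(E)$ over a complex curve, this determines the effective cones themselves (Corollary \ref{c:eff}).

Fulger's theorem extends the case of divisors, treated by Miyaoka \cite{Miy} and Nakayama \cite{Nak}. The movable cones of the same varieties are in \cite{FL}. Cycles on the fiber product of two projective bundles were studied by Karmakar \cite{Kar}, and in a parabolic setting in \cite{BBM}. Divisors on Grassmann and flag bundles over curves are treated in \cite{BHP}, \cite{BP} and \cite{FLQ}, the last of which uses the Schubert varieties of the Harder--Narasimhan reduction. Over higher dimensional bases, Misra and Singh \cite{MS} obtained the case $c=1$ of Theorem \ref{t:proj}(a) when $l=1$ and for certain split bundles. Misra \cite{Mis} treated cycles of higher codimension for $l=1$ over certain surfaces.

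The proof of Theorem \ref{t:main} has two steps. We first show that on a bundle with structure group $B$, every effective cycle is a sum of twists of $B$-stable cycles multiplied by monomials in the positive roots. This is a relative version of Graham's positivity theorem (Thm.~3.2, \cite{Gra}), which goes back to \cite{Hir} and \cite{FMSS}. Then we obtain a $B$-reduction on the flag bundle $\cP_Q/B$, and we descend by multiplying with a power of a nef class and pushing forward. Fulger uses this device to invert his coning map, and the nef class is the one in Miyaoka's criterion (\cite{Miy}, and \cite{BB} for principal bundles). The operators $\partial_i$ are the divided differences studied in \cite{Bri}. The use of Chow forms for Theorem \ref{t:eff} is in the spirit of \cite{CH}.

\section{The proofs of the main results}

We begin with the facts on equivariant Chow groups that we need. Let $I\subset R$ be the span of the Weyl group invariants that are homogeneous of positive degree. It is spanned by the components of positive degree of the Chern characters of representations of $G$. By (Section 6.7, \cite{Bri}), for every $G$-variety $Y$,
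\begin{equation}\label{e:brion}
A^B_*(Y)=A^T_*(Y)=R\cdot A^G_*(Y),\qquad A_*(Y)=A^G_*(Y)/I\cdot A^G_*(Y).
\end{equation}
The group $G$ acts freely on $\cP\times F$ by $g(p,x)=(pg^{-1},gx)$, with quotient $X$. The map $\theta$ is the flat pullback to $A^G_{k+\dim G}(\cP\times F)=A_k(X)$. It therefore commutes with Chern classes, and with the proper pushforwards and flat pullbacks induced by a change of base or an equivariant change of fiber.

A principal $B$-bundle $\cP_B$ on a variety $S'$ likewise gives
$$\theta_B:A^B_*(S'\times F)\to A_*(X'),\qquad X':=\cP_B\times^BF.$$
This map sends $B$-stable subvarieties to subvarieties. On $G$-equivariant classes it agrees with the map $\theta$ of the induced $G$-bundle. If $L_\chi:=\cP_B\times^B\Bbbk_\chi$, then $\theta_B(\chi\cdot z)=c_1(L_\chi)\cdot\theta_B(z)$. We omit pullbacks of Chern classes from the notation.

\begin{lem}\label{l:borel}
Every effective cycle on $X'$ is rationally equivalent to a nonnegative combination of classes $\theta_B(p\cdot[Z])$, where $Z\subset S'\times F$ is a $B$-stable subvariety and $p$ is a monomial, possibly $1$, in the positive roots.
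\end{lem}

\begin{proof}
Choose connected closed normal subgroups $1=B_0\subset\ldots\subset B_s=B$ as follows. First add the root subgroups one at a time, by decreasing height. Then add the members of a full flag of subtori of $T$. Each $B_{j+1}/B_j$ is either $\mathbb G_a$, on which $B$ acts by conjugation through a positive root, or $\mathbb G_m$, on which $B$ acts trivially.

Since $B_j$ is normal, $B$ acts on $Y_j:=(\cP_B/B_j)\times F$. The preimage in $Y_0$ of a $B$-stable subvariety $V\subset Y_j$ descends to a subvariety $\widetilde V\subset X'$. For $j=0$ we obtain all subvarieties of $X'$. For $j=s$ we have $Y_s=S'\times F$ and $[\widetilde V]=\theta_B[V]$. By induction on $j$, it suffices to prove that for $V\subset Y_j$,
\begin{equation}\label{e:step}
[\widetilde V]=[\widetilde D]\qquad\mbox{or}\qquad[\widetilde V]=e\,c_1(L_\alpha)\cdot[\widetilde Z]+[\widetilde D],
\end{equation}
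where $e>0$, $\alpha$ is a positive root, and $Z,D$ are effective $B$-invariant cycles on $Y_{j+1}$. The components of such cycles are $B$-stable because $B$ is connected.

The projection $u:Y_j\to Y_{j+1}$ is a Zariski locally trivial torsor under $B_{j+1}/B_j$. Let $Z$ be the closure of $u(V)$. If $V=u^{-1}(Z)$, take $D=Z$. Otherwise $V$ is a prime divisor in $u^{-1}(Z)$. Let $t$ be the fiber coordinate of a local trivialization. The generic fiber of $V\to Z$ is defined by an irreducible polynomial $g\in\Bbbk(Z)[t]$ of some degree $e$. We normalize $g$ to be monic in the additive case, and to have constant term $1$ in the multiplicative case. A change of trivialization adds to $t$, respectively multiplies $t$ by, a function on the base. Hence the rational function $g$ on $u^{-1}(Z)$ does not depend on the trivialization.

Over a prime divisor of the normalization of $Z$, the order of $g$ is the minimum of the orders of its coefficients. One coefficient is $1$, so this order is at most $0$. Pushing forward from the normalization gives
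$${\rm div}(g)=V-u^*D$$
with $D$ an effective cycle on $Z$.

Let $b\in B$. In the additive case, $b^*t-\alpha(b)t\in\Bbbk(Z)$, where $\alpha$ is the root of $B_{j+1}/B_j$. Since $V$ is $B$-stable, comparing leading coefficients gives $b^*g=\alpha(b)^eg$. In the multiplicative case $b^*t/t\in\Bbbk(Z)$, and comparing constant terms gives $b^*g=g$. In both cases $D$ is $B$-invariant. The pullback of $g$ to $Y_0$ descends to a rational section of $L_\alpha^{\otimes e}$ on $\widetilde Z$ in the first case, and to a rational function on $\widetilde Z$ in the second. Its divisor is $\widetilde V-\widetilde D$, which proves (\ref{e:step}).
\end{proof}

\begin{lem}\label{l:flat}
A nef vector bundle $V$ with $c_1(V)\equiv0$ on a smooth projective variety has numerically trivial Chern classes in all positive degrees.
\end{lem}

\begin{proof}
This is well known. Let $n=\rk V$, let $A$ be ample, and let $M$ be a subvariety of dimension $j\geq1$. On $\bP(V|_M)$ put $s_i:=\xi^{n-1+i}A^{j-i}\geq0$. Then $s_0>0$ and $s_1=0$. The Khovanskii--Teissier inequality $s_1^j\geq s_0^{j-1}s_j$, valid in any characteristic (Section 1.6, \cite{Laz}), gives $s_j=0$. So the Segre classes of $V$ are numerically trivial, and hence so are its Chern classes.
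\end{proof}

Assume now that $\cP$ is uniform of type $\mu$. Put $S':=\cP_Q/B$, a smooth projective variety. The composition $q:S'\to S_1\to S$ is flat of relative dimension $r:=\dim Q/B$, and $q^*\cP$ has a tautological reduction $\cP_B$. Thus $X'=X\times_SS'$. We also write $q$ for all base changes of $q$.

\begin{lem}\label{l:eta}
There are a nef divisor $\zeta$ on $S'$ and an integer $d>0$ such that $\eta:=\zeta^r/d$ has the following properties.
\begin{enumerate}
\item[(i)] $q_*(\eta\cdot q^*a)=a$ for every class $a$ on $X$, and for every equivariant class $a$ on $S\times F$.
\item[(ii)] $\eta\cdot c_1(L_\chi)=\eta\cdot q^*\mu(\chi)$ in $N^*(S')$ for all $\chi\in\widehat T$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\overline R\subset R$ be the subalgebra generated by the roots of the semisimple group $\overline Q$. Choose $\chi_0$ in the root lattice of $\overline Q$ whose line bundle on $Q/B$ is very ample, and put $\zeta:=c_1(L_{\chi_0})$. The sections of this bundle on $Q/B$ form a representation of $\overline Q$, which induces a nef bundle $V$ on $S_1$. Since $S'\subset\bP(V)$ and $\zeta$ is the restriction of $\cO(1)$, the class $\zeta$ is nef. Let $d$ be the degree of $\zeta^r$ on the fibers of $q$. It is constant by flatness, and (i) follows.

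For characters of $Q$, (ii) holds by definition. These span $\widehat T_\bQ$ together with the roots $\beta$ of $\overline Q$, so it remains to show that $\zeta^rc_1(L_\beta)\equiv0$. The coinvariant algebra of the Weyl group of $\overline Q$ vanishes in degrees above $r$. Hence $\chi_0^r\beta$ lies in the ideal of $\overline R$ generated by the invariants of positive degree. On $S'$ these invariants become combinations of Chern characters, in positive degree, of bundles induced by representations of $\overline Q$. Such bundles are nef and have trivial determinant, so Lemma \ref{l:flat} applies.
\end{proof}

For $z\in A^B_*(S\times F)$ we define
\begin{equation}\label{e:sigma}
\sigma(z):=q_*\big(\eta\cdot\theta_B(q^*z)\big)\in N_*(X).
\end{equation}

\begin{lem}\label{l:sigma}
We have $\sigma(p\cdot y)=p(\mu)\cdot\theta(y)$ for $p\in R$ and $y\in A^G_*(S\times F)$. Moreover, for every $z'\in A^B_*(S'\times F)$,
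\begin{equation}\label{e:swap}
q_*\big(\eta\cdot\theta_B(z')\big)=\sigma\big(q_*(\eta\cdot z')\big)\quad\mbox{in }N_*(X).
\end{equation}
\end{lem}

\begin{proof}
By the projection formula, a Chern polynomial that is numerically trivial on $S'$ acts as zero on $N_*(X')$. For $y'\in A^G_*(S'\times F)$, Lemma \ref{l:eta}(ii) and the compatibility of $\theta$ with $q_*$ therefore give
\begin{equation}\label{e:calc}
q_*\big(\eta\cdot\theta_B(p\cdot y')\big)=p(\mu)\cdot q_*\theta(\eta\cdot y')=p(\mu)\cdot\theta\big(q_*(\eta\cdot y')\big).
\end{equation}
Taking $y'=q^*y$ and using Lemma \ref{l:eta}(i) proves the first assertion. By that assertion, the right side of (\ref{e:calc}) is $\sigma(q_*(\eta\cdot p\cdot y'))$. This proves (\ref{e:swap}) for $z'=p\cdot y'$, and such classes span by (\ref{e:brion}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}, except for its last assertion]
The map $\sigma$ exists by Lemma \ref{l:sigma} and is unique by (\ref{e:brion}). The same references show that $\sigma(p\cdot z)=p(\mu)\cdot\sigma(z)$ for all $z$. Let $K$ be the closed cone spanned by the classes $\sigma[Z]$ in the statement. By (\ref{e:sigma}), $\sigma[Z]$ is the pushforward of the intersection of an effective cycle with nef divisors. Hence $K\subset\Eff_k(X)$.

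Conversely, let $W\subset X$ be a subvariety of dimension $k$. By Lemma \ref{l:borel}, $q^*[W]=\sum_ja_j\theta_B(p_j\cdot[Z_j])$, where $a_j\geq0$, the $p_j$ are monomials in the positive roots, and the $Z_j\subset S'\times F$ are $B$-stable. Lemma \ref{l:eta}(i), (\ref{e:swap}) and the projection formula give
$$[W]=\sum_ja_j\,p_j(\mu)\cdot\sigma\big(q_*(\eta\cdot[Z_j])\big)=\sum_ja_j\,\sigma\Big(q_*\big(\eta\cdot q^*p_j(\mu)\cdot[Z_j]\big)\Big),$$
where we have chosen $\bQ$-divisors representing the classes $\mu(\alpha)$. Up to a positive factor, $\eta\cdot q^*p_j(\mu)$ is a product $D_1\cdots D_m$ of nef $\bQ$-divisors on $S'$.

Let $A$ be ample on $S'$ and let $\varepsilon>0$ be rational. Represent each $D_i+\varepsilon A$ by a multiple of a general very ample divisor. Since $B$ acts trivially on $S'$, the equivariant class $\prod_i(D_i+\varepsilon A)\cdot[Z_j]$ is then represented by an effective $B$-invariant cycle. The same is true of its pushforward by $q$, whose image under $\sigma$ therefore lies in $K$. This image is a polynomial in $\varepsilon$. Letting $\varepsilon\to0$ shows that $[W]\in K$.
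\end{proof}

We next compare the numerical rings of $X$ and $S\times F$.

\begin{lem}\label{l:iso}
Suppose that $F$ is smooth, that $\cP$ is uniform, and that all vector bundles associated to $\cP$ have numerically trivial Chern classes in positive degree. Then $\theta$ induces an isomorphism of graded rings $N^*(S\times F)\simeq N^*(X)$.
\end{lem}

\begin{proof}
The ring map $\theta:A_G^*(S\times F)\to N^*(X)$ kills $I$. By (\ref{e:brion}) it induces a ring map $\theta:A^*(S\times F)_{\mathbb R}\to N^*(X)$. The image contains the image of $\sigma$, which spans $N^*(X)$ by what we have just proved. So $\theta$ is onto. It commutes with pushforward to $S$, so it preserves the degree of $0$-cycles. Therefore $\theta(a)=0$ if and only if $\deg(ab)=\deg(\theta(a)\theta(b))=0$ for all $b$, that is, if and only if $a\equiv0$.
\end{proof}

If $\cP$ is numerically flat, its associated bundles and their duals are nef, so Lemmas \ref{l:flat} and \ref{l:iso} apply. As $\mu=0$, the class $\sigma[Z]$ corresponds to the ordinary class of $Z$ in $N^*(S\times F)$. These are the same generators as for the trivial bundle. This completes the proof of Theorem \ref{t:main}.

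\begin{lem}\label{l:curve}
Every principal $G$-bundle on a smooth projective curve is uniform. If $G$ is semisimple, one can take $\deg\mu(\omega_i)=h_i$.
\end{lem}

\begin{proof}
In characteristic zero let $\varphi$ be the identity. In positive characteristic, by (Thm.~5.1, \cite{Lan}), let $\varphi$ be a Frobenius cover on which the Levi bundle of the Harder--Narasimhan reduction is strongly semistable. Let $\cP_Q$ be that reduction, and define $\mu$ by Definition \ref{d:unif}(ii). Then $\deg\mu(\alpha)>0$ for the roots of the unipotent radical of $Q$, by the definition of the reduction. By (Thms.~3.18 and 3.23, \cite{RR}), representations of $\overline Q$ induce strongly semistable bundles. These have degree $0$, so they are nef. Finally, $\omega_i$ differs from its average over the Weyl group of $Q$ by a combination of roots of $\overline Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:curve}]
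Since $G$ is semisimple, the associated vector bundles have trivial determinant. Since $C$ is a curve, Lemma \ref{l:iso} provides the isomorphism. Put $Y:=C\times F$ and let $Z\subset Y$ be $B$-stable. By (\ref{e:brion}) we can write
$$[Z]=y_0+\sum_i\omega_i\cdot y_i+\sum_jp_j\cdot y'_j\quad\mbox{in }A^B_*(Y),$$
where the classes $y_0,y_i,y'_j$ are $G$-equivariant and the $p_j$ are homogeneous of degree at least $2$. Let a bar denote the underlying ordinary class. Then $\overline y_0$ is the ordinary class of $Z$, and $p_j(\mu)=0$. Under the isomorphism,
$$\sigma[Z]=[Z]+\sum_ih_i\,f\cdot\overline y_i.$$

To find $\overline y_i$, twist by the $B$-bundle $G_i\to G_i/B=\bP^1$ and push forward by the action map:
$$A^B_k(Y)\to A_{k+1}(G_i\times^BY)\to A_{k+1}(Y).$$
The composition sends $[Z]$ to $[\partial_iZ]$. The action map identifies $G_i\times^BY$ with $\bP^1\times Y$, and the twist of a $G$-equivariant class $y$ is $[\bP^1]\times\overline y$. The bundle $L_{\omega_j}$ has degree $-\delta_{ij}$ on $G_i/B$. So the composition also sends $[Z]$ to $-\overline y_i$. Now (\ref{e:curve}) follows from Theorem \ref{t:main}.

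Assume (\ref{e:kun}). Let $Z_c$ be the cycle cut by $Z$ on a general fiber, and let $Z'$ be the pushforward of $Z$ to $F$. Both are effective and $B$-invariant, possibly zero. We have $[Z]=([Z_c],[Z'])$ and $f\cdot[\partial_iZ]=(0,[\partial_iZ_c])$. So every generator in (\ref{e:curve}) is a nonnegative combination of those in (\ref{e:curve2}). The latter are the generators in (\ref{e:curve}) attached to product subvarieties.
\end{proof}

From now on $\Ps(V)$ denotes the space of lines in $V$.

\begin{proof}[Proof of Proposition \ref{p:ss}]
The class $f\cdot[\partial_iZ]$ is represented by an effective $B$-invariant cycle in a fiber. It therefore lies in the cone (\ref{e:curve}) whatever the $h_i$ are. This gives monotonicity. If all $h_i$ vanish, the generators are those of the trivial bundle.

Let $G$ be almost simple and suppose that $\cP$ is not strongly semistable. Each $\omega_i$ is a strictly positive combination of all the simple roots, so all $h_i>0$. It suffices to find a $B$-stable subvariety $Z\subset F$ of dimension $k-1$ that is not $G$-stable. Indeed, some $\partial_iZ$ is then nonzero. The class $([Z],-\sum h_i[\partial_iZ])$ lies in $\Eff_k(X)$, but not in $\Eff_k(C\times F)$, as one sees by pushing it to $F$.

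Embed $F$ equivariantly in $\Ps(V)$ so that it spans. Let $\chi$ be the weight of $V$ that is largest on a general dominant cocharacter. The set $F\cap\Ps(V_\chi)$ is $B$-stable, and it contains the limit of a general point of $F$ under that cocharacter. So it contains a $B$-fixed point $x$. Since the action is nontrivial, $\chi\neq0$, and $w_0\chi\neq\chi$ for the longest element $w_0$ of the Weyl group. Choose a linear form on $V$ that factors through the projection to $V_{w_0\chi}$ and is nonzero at $w_0x$. It is a $B$-eigenvector vanishing at $x$. Thus some $B$-stable prime divisor of $F$ contains $x$ but not $w_0x$.

Every $B$-stable subvariety of positive dimension through $x$ contains a $B$-stable prime divisor through $x$: apply the Lie--Kolchin theorem to the sections of $\cO(1)$ on it that vanish at $x$. By descending induction we obtain $Z$ of dimension $k-1$ that contains $x$ but not $w_0x$.
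\end{proof}

\section{Two applications}

We first treat projective bundles over a base of any dimension $m$. The classes $\tau_0=1,\ldots,\tau_{n-1}$ form a basis of $N^*(\bP(E))$ over $N^*(S)$. So condition (a) of Theorem \ref{t:proj} says that a class is pseudoeffective exactly when all its coordinates in this basis are.

\begin{proof}[Proof of Theorem \ref{t:proj}]
Assume (b). Let $G={\rm GL}_n$, let $\cP$ be the frame bundle of $E$, and let $B$ stabilize the standard flag $U_1\subset\ldots\subset U_n=\Bbbk^n$, acting on $U_i/U_{i-1}$ by $\varepsilon_i$. The filtration is a parabolic reduction. It satisfies Definition \ref{d:unif}(i), because nefness is tested on curves, where \cite{RR} applies as in Lemma \ref{l:curve}. So $\cP$ is uniform with $\mu(\varepsilon_i)=\mu_i$.

The $B$-stable subvarieties of $S\times\bP(U_n)$ are the products $M\times\bP(U_n/U_j)$. The second factor is the zero locus of $U_j\otimes\cO\to\cO(1)$, so its equivariant class is $\prod_{i\leq j}(\xi-\varepsilon_i)$. Hence $\sigma$ sends the product to $\tau_j\cdot\pi^*[M]$, and (a) follows from Theorem \ref{t:main}.

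Now let $\Bbbk=\bC$ and assume (a). Fix an ample class $A$. Let $E_\bullet$ be the Harder--Narasimhan filtration of $E$ for $A$-slope, with torsion free quotients $V_b$. We show that it satisfies (b).

\smallskip\noindent\emph{First Chern classes.} Put $\nu_j:=\mu_1+\ldots+\mu_j$. Let $0<b<l$ and $j=\rk E_b$. The sheaf $E/E_b$ is locally free outside codimension $2$. The closure in $\bP(E)$ of its projectivization over that open set has class $\xi^j-c_1(E_b)\xi^{j-1}+\ldots$. The coordinate of this class on $\tau_{j-1}$ shows that
\begin{equation}\label{e:upper}
\nu_{\rk E_b}-c_1(E_b)\in\Eff^1(S).
\end{equation}
By the Mehta--Ramanathan theorem (Thm.~7.2.1, \cite{HL}), $E_\bullet$ restricts to the Harder--Narasimhan filtration on a general complete intersection curve $C$ of suitable multiples of $A$. If $m=1$, take $C=S$. Let $P$ be the concave polygon with vertices $(\rk E_b,c_1(E_b)\cdot C)$. Consider a subvariety of codimension $j\in\{1,\ldots,n-1\}$ with class $a\xi^j+D\xi^{j-1}+\ldots$. It meets $\bP(E|_C)$ properly for general $C$. Formula (a), already proved for $E|_C$ and its slopes, gives $D\cdot C+aP(j)\geq0$. This inequality extends to all pseudoeffective classes. For $\tau_j$ it reads $\nu_j\cdot C\leq P(j)$.

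The function $j\mapsto\nu_j\cdot C$ is concave, and by (\ref{e:upper}) it is at least $P$ at the vertices of $P$. Hence it equals $P$. A pseudoeffective divisor class of degree zero on $C$ vanishes. We apply this to (\ref{e:upper}), and to $\mu_i-\mu_{i+1}$ for $\rk E_{b-1}<i<\rk E_b$. It follows that $\mu_i=c_1(V_b)/\rk V_b$ for $\rk E_{b-1}<i\leq\rk E_b$. This finishes the case $m=1$, so let $m\geq2$.

\smallskip\noindent\emph{Second Chern classes.} Put $\gamma:=\sum_{i<j}\mu_i\mu_j-c_2(E)$. By the Grothendieck relation,
$$(\xi-\mu_n)\tau_{n-1}=\gamma\,\xi^{n-2}+\ldots,$$
where the remaining coefficients have codimension at least $3$ on $S$. By (a), the cone of curves of $\bP(E)$ is spanned by a line in a fiber and by $\tau_{n-1}\cdot\pi^*\Eff_1(S)$. The class $\xi-\mu_n$ is positive on the first and zero on the second, so it is nef. Therefore $\gamma=\pi_*((\xi-\mu_n)^2\tau_{n-1})$ is pseudoeffective.

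For a sheaf $V$ of rank $s$, put $\Delta(V):=c_2(V)-\frac{s-1}{2s}c_1(V)^2$. The Whitney formula and the previous step give $\gamma=-\sum_b\Delta(V_b)$. Hence $\sum_b\Delta(V_b)A^{m-2}\leq0$. On the other hand, $\Delta(V_b)-\Delta(V_b^{\vee\vee})$ is the effective codimension $2$ cycle of $V_b^{\vee\vee}/V_b$, and $\Delta(V_b^{\vee\vee})A^{m-2}\geq0$ by the Bogomolov inequality (Thm.~7.3.1, \cite{HL}). So $\Delta(V_b^{\vee\vee})A^{m-2}=0$, and $V_b=V_b^{\vee\vee}$ outside codimension $3$.

\smallskip\noindent\emph{Local freeness.} By (Thm.~IV.4.1, \cite{Nak}), an $A$-semistable reflexive sheaf $V$ with $\Delta(V)A^{m-2}=0$ is locally free, and $\xi-c_1(V)/\rk V$ is nef on $\bP(V)$. The latter says that $V$ is semistable on every curve. This applies to $V_b^{\vee\vee}$, and it remains to show that $V_b$ is reflexive. By induction on $b$ we may assume that $E_{b-1}$ is locally free. Then $E/E_{b-1}$ has projective dimension at most $1$ and is locally free outside codimension $3$. So it satisfies Serre's condition $S_2$ and is reflexive. Its saturated subsheaf $V_b$ is reflexive too.
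\end{proof}

We turn to effectivity over a complex curve. Recall that the semistable bundles of degree $0$ on $C$ form a Tannakian category, and that the monodromy group $\overline H\subset\overline Q$ is the image of its Tannaka group \cite{BPS}. We use two consequences. Representations of $\overline H$ induce bundles of degree $0$. In a bundle induced by a representation of $\overline Q$, every subbundle of degree $0$ is induced by an $\overline H$-submodule.

Let $\lambda$ be the rational cocharacter with $\langle\chi,\lambda\rangle=\deg\mu(\chi)$. For a $G$-module $V$, let $a(V)$ be the largest weight of $\lambda$ on $V$, and let $V^+$ be its weight space. It is a $Q$-submodule on which the unipotent radical acts trivially. By \cite{RR}, the weight filtration of $\lambda$ induces the Harder--Narasimhan filtration of $\cP\times^GV$. Thus a line subbundle of $\cP\times^GV$ has degree at most $a(V)$, and in case of equality it lies in $\cP_Q\times^QV^+$.

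\begin{proof}[Proof of Theorem \ref{t:eff}]
One implication is clear. For the other, extremality lets us assume that the ray is spanned by a subvariety $W$, and we may assume that $W$ dominates $C$. Fix a linearized very ample bundle $L$ on $F$. The fibers of $W$ define an equivariant map from $\cP$ to a Chow variety of $(k-1)$-cycles on $F$. Let $M$ be the closure of its image. Chow forms embed $M$ equivariantly in some $\Ps(V)$, and we may assume that $M$ spans. Then $W$ corresponds to a section of $\cP\times^GM$, hence to a line subbundle $\mathcal N\subset\cP\times^GV$. We claim that $\deg\mathcal N=a(V)$.

Let $Y\to M$ be an equivariant projective resolution. It is an isomorphism over a dense $G$-stable open set, which meets the image of $\cP$. So our section lifts to a section $s$ of $X_Y:=\cP\times^GY$.

Let $Y^+$ be the closure of the set of limits $\lim_{t\to\infty}\lambda(t)y$ of general points $y\in Y$, where $\lambda$ is rescaled to be integral. Any equivariant morphism $Y\to\Ps(V')$ with spanning image sends $Y^+$ into $\Ps(V'^+)$. For an embedding, $Y^+=Y\cap\Ps(V'^+)$, since the projection to $V'^+$ retracts an open subset of $Y$ onto this intersection. So $Y^+$ is $B$-stable and contains a $B$-fixed point $y_0$. Put $s_0:=\sigma[C\times y_0]\in\Eff_1(X_Y)$.

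Let $w\in N_1(Y)$ be the pushforward of $[s]-s_0\in N_1(X_Y)=N_1(C\times Y)$. Let $A$ be the pullback of $\cO(1)$ by a morphism $Y\to\Ps(V')$ as above, and let $\mathcal N'\subset\cP\times^GV'$ be the line subbundle given by $s$. The weight of $\lambda$ on the fiber of $A$ at $y_0$ is $-a(V')$, so $\theta(A)\cdot s_0=-a(V')$. Therefore
\begin{equation}\label{e:w}
A\cdot w=\theta(A)\cdot([s]-s_0)=a(V')-\deg\mathcal N'\geq0.
\end{equation}
Every ample bundle on $Y$ has a multiple of this form. By Kleiman's duality, $w\in\Eff_1(Y)$.

The universal cycle $\Gamma$ on $Y\times F$ is $G$-invariant. Together with its twist by $\cP$, it defines maps $\Gamma_*:N_1(Y)\to N_k(F)$ and $\Gamma_*:N_1(X_Y)\to N_k(X)$. Both send a curve to the cycle that it sweeps out, so they preserve pseudoeffectivity, and $\Gamma_*[s]=[W]$. Under $\theta$, the second map corresponds to ${\rm id}_C\times\Gamma$. Since $[s]-s_0$ has degree $0$ over $C$, (\ref{e:kun}) gives
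$$[W]=\Gamma_*s_0+(0,\Gamma_*w).$$
Both terms are pseudoeffective. As $[W]$ is extremal and $f\cdot[W]\neq0$, we get $\Gamma_*w=0$. The degree of a curve in the Chow embedding equals the $L$-degree of the cycle that it sweeps out. So (\ref{e:w}) for $V'=V$ gives $a(V)-\deg\mathcal N=L^k\cdot\Gamma_*w=0$, proving the claim.

Thus $\mathcal N\subset\cP_Q\times^QV^+$. Decompose $V^+=\bigoplus_jV_j$ under the connected center $T_Q$ of the Levi subgroup of $Q$. Each $\cP_Q\times^QV_j$ is semistable of slope $\deg\mathcal N$. So the projection of $\mathcal N$ to it is zero or vanishes nowhere. The torus $T_Q$ acts on $\cP_Q\times^Q(M\cap\Ps(V^+))$ over $C$. Under a general one-parameter subgroup of $T_Q$, our section therefore moves in a family of sections over $\mathbb A^1$ whose special member is a line subbundle $\mathcal N_0\simeq\mathcal N$ of a single $\cP_Q\times^QV_j$. The corresponding cycle $W_0$ is algebraically equivalent to $W$.

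Let $e=\dim V_j$. Then $V_j^{\otimes e}\otimes\det V_j^\vee$ is a representation of $\overline Q$, and $\mathcal N_0$ determines a line subbundle of degree $0$ of the induced bundle. That subbundle comes from an $\overline H$-stable line, so $\mathcal N_0$ comes from an $H$-stable line in $V_j$. This line is the Chow point of an $H$-invariant cycle $Z$, and $W_0=\cP_H\times^HZ$.
\end{proof}

\begin{cor}\label{c:eff}
Let $E$ be a vector bundle of rank $n$ on a smooth complex projective curve, with Harder--Narasimhan filtration $E_\bullet$ and quotients $V_b$. Let $1\leq j\leq n-1$, and choose $b$ with $s:=\rk E_{b-1}\leq j<\rk E_b$. The cone of effective cycles of codimension $j$ on $\bP(E)$ is closed if and only if the monodromy group of $\bP(V_b)$ preserves a nonzero effective cycle of codimension $j-s$ in a fiber. Otherwise it is the complement in $\Eff^j(\bP(E))$ of the open ray spanned by $\tau_j$.
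\end{cor}

\begin{proof}
The cone $\Eff^j(\bP(E))$ is two-dimensional. Its interior and the ray of $\xi^{j-1}f$ are effective, so only the ray of $\tau_j$ is in question.

In a fiber, the orbits of $\Rad Q$ are the fibers of the linear projections $\bP(E/E_{c-1})\setminus\bP(E/E_c)\to\bP(V_c)$. So an $H$-invariant cycle of codimension $j$ is the cone over an invariant cycle of codimension $j-s$ in a fiber of $\bP(V_b)$. Necessity now follows from Theorem \ref{t:eff}.

Conversely, the support of such an invariant cycle induces a cycle $W$ on $\bP(V_b)$. The class $\xi-\mu_{s+1}$ is proportional to the relative anticanonical class of $\bP(V_b)$. The direct images on $C$ of the anticanonical powers restricted to $W$ are induced by representations of the monodromy group, so they have degree $0$. By Riemann--Roch, $(\xi-\mu_{s+1})^{\dim W}\cdot W=0$. Hence $[W]=e(\xi-\mu_{s+1})^{j-s}$ with $e>0$. The same expression gives the class of the cone over $W$ in $\bP(E/E_{b-1})$, because the vertex has codimension $\rk V_b>j-s$. Its class in $\bP(E)$ is $e\tau_j$.
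\end{proof}

In particular, if each $\bP(V_b)$ has the full projective linear group as monodromy, then $\tau_j$ has an effective multiple only at the vertices of the polygon. We end with a computation for a fiber with infinitely many $B$-orbits, and with an example showing why reductivity is assumed.

\begin{exap}
Let $\Bbbk=\bC$ and $G={\rm SL}_2$, and let $F\subset\Ps(\Sym^6\bC^2)$ be the quintic del Pezzo threefold (see \cite{MU}). It is projectively normal, its Picard group is generated by $\cO(1)$, and it has no odd cohomology. It contains the rational normal sextic and its tangent developable. Identify each $N_k(F)$ with $\mathbb R$ by the degree. By (\ref{e:curve2}),
$$\Eff_k(X)=\langle(0,1),(1,-c_kh_1)\rangle,\qquad c_k=\sup_Z\frac{\deg\partial_1Z}{\deg Z},$$
where $Z$ runs over the $B$-stable subvarieties of dimension $k-1$. The only $B$-fixed point sweeps out the sextic, so $c_1=6$. The tangent line at that point sweeps out the developable, of degree $10$. This ratio is maximal by Theorem \ref{t:proj} for the ambient $\bP^6$-bundle, whose two largest slopes are $6h_1$ and $4h_1$. So $c_2=10$. A $B$-stable surface $Z$ is cut out by a highest weight vector in $H^0(F,\cO(d))$ of some weight $e\leq6d$, and $\partial_1Z=e[F]$. Equality occurs for $d=1$, so $c_3=6$.
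\end{exap}

\begin{exap}
The split and the nonsplit extension of $\cO(1)$ by $\cO(-1)$ on $\bP^1$ are principal bundles under the Borel subgroup of ${\rm SL}_2$, and they induce the same $T$-bundle. For $F=\bP^1$ they give the surfaces $\mathbb F_2$ and $\bP^1\times\bP^1$, of which only the first contains a negative curve. So for a nonreductive structure group, the cones are not determined by the bundle induced on the reductive quotient.
\end{exap}

\begin{thebibliography}{99}
\bibitem{BBM} A. Bansal, I. Biswas, S. Majumder, \emph{Positive cones of the projectivization of a parabolic vector bundle and their products over a curve}, arXiv:2506.17594.
\bibitem{Beh} K. Behrend, \emph{Semi-stability of reductive group schemes over curves}, Math. Ann. 301 (1995).
\bibitem{BB} I. Biswas, U. Bruzzo, \emph{On semistable principal bundles over a complex projective manifold}, Int. Math. Res. Not. (2008).
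\bibitem{BHP} I. Biswas, A. Hogadi, A. J. Parameswaran, \emph{Pseudo-effective cone of Grassmann bundles over a curve}, Geom. Dedicata 172 (2014).
\bibitem{BP} I. Biswas, A. J. Parameswaran, \emph{Nef cone of flag bundles over a curve}, Kyoto J. Math. 54 (2014).
\bibitem{BPS} I. Biswas, A. J. Parameswaran, S. Subramanian, \emph{Monodromy group for a strongly semistable principal bundle over a curve}, Duke Math. J. 132 (2006).
\bibitem{Bri} M. Brion, \emph{Equivariant Chow groups for torus actions}, Transform. Groups 2 (1997).
\bibitem{CH} M. Cornalba, J. Harris, \emph{Divisor classes associated to families of stable varieties, with applications to the moduli space of curves}, Ann. Sci. \'Ecole Norm. Sup. 21 (1988).
\bibitem{EG} D. Edidin, W. Graham, \emph{Equivariant intersection theory}, Invent. Math. 131 (1998).
\bibitem{FLQ} Y. Fan, W. Luo, B. Qu, \emph{Height filtrations and base loci on flag bundles over a curve}, preprint (2024).
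\bibitem{Ful} M. Fulger, \emph{The cones of effective cycles on projective bundles over curves}, Math. Z. 269 (2011); arXiv:0910.3703.
\bibitem{FL} M. Fulger, B. Lehmann, \emph{Zariski decompositions of numerical cycle classes}, J. Algebraic Geom. 26 (2017).
\bibitem{FMSS} W. Fulton, R. MacPherson, F. Sottile, B. Sturmfels, \emph{Intersection theory on spherical varieties}, J. Algebraic Geom. 4 (1995).
\bibitem{Gra} W. Graham, \emph{Positivity in equivariant Schubert calculus}, Duke Math. J. 109 (2001).
\bibitem{Hir} A. Hirschowitz, \emph{Le groupe de Chow \'equivariant}, C. R. Acad. Sci. Paris 298 (1984).
\bibitem{HL} D. Huybrechts, M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge Univ. Press, 2010.
\bibitem{Kar} R. Karmakar, \emph{Effective cones of cycles on products of projective bundles over curves}, arXiv:2001.03729.
\bibitem{Lan} A. Langer, \emph{Semistable principal $G$-bundles in positive characteristic}, Duke Math. J. 128 (2005).
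\bibitem{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.
\bibitem{Mis} S. Misra, \emph{Pseudo-effective cones of projective bundles and weak Zariski decomposition}, arXiv:2005.08901.
\bibitem{MS} S. Misra, A. Singh, \emph{On pseudo-effective cones of projective bundles and volume function}, arXiv:2203.07007.
\bibitem{Miy} Y. Miyaoka, \emph{The Chern classes and Kodaira dimension of a minimal variety}, Adv. Stud. Pure Math. 10 (1987).
\bibitem{MU} S. Mukai, H. Umemura, \emph{Minimal rational threefolds}, Lecture Notes in Math. 1016, Springer, 1983.
\bibitem{Nak} N. Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs 14, 2004.
\bibitem{RR} S. Ramanan, A. Ramanathan, \emph{Some remarks on the instability flag}, T\^ohoku Math. J. 36 (1984).
\end{thebibliography}

\end{document}
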